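\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An Elementary Bound for Symplectic Capacities\\
by the Volume Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\em {\bf Abstract:} Artstein-Avidan and Ostrover proved
that the linear cylindrical capacity of a convex body in $\R^{2n}$
exceeds that of a ball of equal volume by a factor of order at most
$\log^2 n$. Together with Milman they later removed the logarithm.
Both proofs depend on deep theorems about normed spaces. We give a
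short, self-contained proof of the dimension-free bound which uses
only linear algebra, Fubini's theorem, Jensen's inequality and
changes of variables by piecewise affine maps. Its main step is an
elementary proof of the existence of Milman's ellipsoid, obtained by
adding up translates of the nearest point map.}

\section{Introduction and Main results}

A convex body in phase space can be measured by its volume or by a
symplectic capacity. The best known comparisons of the two in high
dimension come from Asymptotic Geometric Analysis. Their symplectic
part is linear and short, and nearly all of their difficulty lies in
the theorems on convex bodies which they quote. Our purpose is to
replace those theorems by a direct argument.

We identify $\R^{2n}$ with ${\mathbb C}^n$, so that the standard
symplectic form is $\omega(a,b)=\langle ia,b\rangle$. Let
${\rm Sp}(\R^{2n})$ be the group of linear maps preserving $\omega$,
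and let $Z^{2n}(r)=\{z\in{\mathbb C}^n : |z_1|<r\}$.

\begin{definition}
The linear cylindrical capacity of a set $U\subset\R^{2n}$ is
\[ c^Z_{lin}(U)=\inf\{\pi r^2 \,:\, SU\subset Z^{2n}(r)
\text{ for some } S\in{\rm Sp}(\R^{2n})\}. \]
\end{definition}

This quantity is monotone under inclusion and invariant under
${\rm Sp}(\R^{2n})$. It dominates every symplectic capacity $c$
normalized by $c(B^{2n})=c(Z^{2n}(1))=\pi$, where $B^{2n}$ is the
unit ball. Since the definition allows no translations, we follow
\cite{AO} in taking all convex bodies to contain the origin in their
interior.

Viterbo~\cite{V} conjectured that no convex body has larger capacity
than the ball of the same volume, and proved this up to a factor of
order $n$. Some factor is needed, by the counterexample of
Haim-Kislev and Ostrover~\cite{HO}. The main theorem of \cite{AO} is
the following. (We write $\log(2n)$ for their $\log n$ in order to
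include $n=1$.)

\begin{theorem}[Artstein-Avidan and Ostrover]\label{thm-log}
With a universal constant $A_1$, every convex body $K\subset\R^{2n}$
satisfies
\[ \frac{c^Z_{lin}(K)}{\pi}\le A_1\log^2(2n)
\biggl(\frac{\Vol(K)}{\Vol(B^{2n})}\biggr)^{1/n}. \]
\end{theorem}

Its proof rests on theorems of Lewis, of Figiel and
Tomczak-Jaegermann, and of Pisier concerning the $\ell$-position and
$K$-convexity. Artstein-Avidan, Milman and Ostrover~\cite{AMO} then
obtained a dimension-free bound from Milman's reverse
Brunn--Minkowski inequality~\cite{M}. The standard proofs of that
inequality combine covering estimates either with $K$-convexity
\cite{P} or with the theory of isotropic constants \cite{GPV}; see
\cite{PP} for recent refinements. We prove the dimension-free bound
from first principles, with an explicit constant.

\begin{theorem}\label{thm-main}
Every convex body $K\subset\R^{2n}$ satisfies
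\[ \frac{c^Z_{lin}(K)}{\pi}\le 16\,(16e)^4
\biggl(\frac{\Vol(K)}{\Vol(B^{2n})}\biggr)^{1/n}. \]
\end{theorem}

This contains Theorem~\ref{thm-log}. It also contains the refinement
in \cite{AO} in which the logarithm is replaced by the norm of the
Rademacher projection, since that norm is at least $1$.

Here is the idea. Among the ellipsoids $\cE$ having the volume of
$K$, take one minimizing $\Vol(K+\cE)$, and regard it as the unit
ball. Each $z\in K+\cE$ splits as $P(z)+Q(z)$, where $P(z)$ is the
nearest point of $K$ and $Q(z)\in\cE$. By minimality, one of $P$ and
$Q$ has mean derivative $\theta I$ with $\theta\ge1/2$. A convex
combination of rescaled random translates of that map then has mean
Jacobian at least $c^n$, for a universal $c>0$, and still takes its
values in $K$ or in $\cE$. So $K+\cE$ cannot be much larger than $K$.

\medskip
\noindent{\bf Relation to earlier work:} The passage from such an
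ellipsoid to the capacity, through the body $K+iK$, is that of
\cite{AMO}. The extremal problem was considered by Giannopoulos and
Milman~\cite{GM}, who showed that at a minimizer the sum is in minimal
surface area position. Proposition~\ref{prop-position} is their
condition in a different form. Sums of monotone maps are familiar from
transportation proofs of Brunn--Minkowski type inequalities
\cite{ADM}. A position in which a monotone map has scalar mean
derivative is also used by Kipp and E.~Milman~\cite{KM}, and
geometrically weighted sums of independent copies by
Brazitikos~\cite{Br}. What we believe to be new is
Proposition~\ref{prop-volume}, which turns the first-order condition
directly into a volume bound.

One can also reach these theorems by duality, combining an estimate of
Gluskin and Ostrover~\cite{GO} with a lower bound for the volume
product. For a dimension-free constant this requires the
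Bourgain--Milman inequality (see \cite{BM,K2,Be}, and \cite{OA} for
the recently announced sharp form). For Theorem~\ref{thm-log} alone,
an iteration of Kuperberg~\cite{K1} is enough, as we show in
Section~\ref{sec-log}.

\medskip
\noindent{\bf Notations:} Convex bodies are compact, ellipsoids are
centered at the origin, and $K$ is symmetric if $K=-K$. In $\R^d$ we
write $B$ for the closed unit ball,
$h_K(u)=\max_{x\in K}\langle x,u\rangle$ for the support function,
$K^\circ=\{h_K\le1\}$ for the polar body, and
\[ v(K)=\bigl(\Vol(K)/\Vol(B)\bigr)^{1/d} \]
for the volume radius. For $d=2n$, the volume term in the theorems
above is $v(K)^2$.

\medskip
\noindent{\bf Reduction to symmetric polytopes:} We have
$K\subset K-K$, and $v(K-K)\le4v(K)$ by Lemma~\ref{lem-sums}(b) below.
Moreover, a symmetric body lies in symmetric polytopes of volume
arbitrarily close to its own. Hence a bound
$c^Z_{lin}\le\pi\gamma v^2$ for symmetric polytopes gives the same
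bound, with $16\gamma$, for all convex bodies.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec-example}
illustrates the idea on the cube. Sections~\ref{sec-first}
and~\ref{sec-proof} contain the complete proof of
Theorem~\ref{thm-main}. Section~\ref{sec-log} is a supplement which
that proof does not use.

\section{A Concrete Example}\label{sec-example}

Let $K=[-a,a]^d$. The nearest point map $P$ truncates each coordinate,
so $DP(z)$ is diagonal, with $j$th entry $1$ if $|z_j|<a$ and $0$ if
$|z_j|>a$. By symmetry its mean over $K+B$ is a scalar matrix
$\theta I$. Suppose that $a$ is such that $\theta\ge1/2$.

The Jacobian of $P$ vanishes outside $K$, so by itself it says nothing
about $\Vol(K+B)$. However, different points lose different
directions. Let $\Pi_1,\Pi_2,\ldots$ be the values of $DP$ at
independent uniform points of $K+B$, and let $\tau_j$ be the first $k$
for which the $j$th entry of $\Pi_k$ is $1$. Then
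$\E\tau_j=1/\theta\le2$, and therefore
\[ \E\log\det\sum_{k\ge1}4^{-k}\Pi_k\ \ge\
-\log4\sum_{j=1}^d\E\tau_j\ \ge\ -d\log16. \]
We shall obtain the same bound for projections which do not commute,
and realize such sums as derivatives of maps into $K$.

\section{First estimates}\label{sec-first}

We need two classical inequalities for volumes and one for
determinants. Part (a) below is Ruzsa's triangle inequality, and part
(b) is a weak form of an inequality of Rogers and Shephard~\cite{RS}.

\begin{lemma}\label{lem-sums}
Let $K,L\subset\R^d$ be convex bodies and let $\cE$ be an ellipsoid.
Then
\begin{enumerate}
\item[{\rm(a)}] $v(K+L)\,v(\cE)\le v(K+\cE)\,v(L+\cE)$,
\item[{\rm(b)}] $v(K-L)\,v(K\cap L)\le4\,v(K)\,v(L)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-det}
If $M$ is a symmetric positive definite matrix and $\Pi$ is an
orthogonal projection, then
\[ \log\det(M+\Pi)\ge\tr\bigl((I-\Pi)\log M\bigr). \]
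\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-sums}}]
Let $x\in K$ and $y\in L$. Writing $x+y=(x+q)+(y-q)$ with $q\in\cE$
shows that ${\bf 1}_{K+\cE}*{\bf 1}_{L+\cE}\ge\Vol(\cE)$ on $K+L$.
Writing $\frac{x-y}2=\frac{x+q}2-\frac{y+q}2$ with $q\in K\cap L$
shows that ${\bf 1}_K*{\bf 1}_{-L}\ge2^{-d}\Vol(K\cap L)$ on
$\frac12(K-L)$. Integrating these two inequalities gives (a) and (b).
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-det}}]
Write $M$ in blocks according to
$\R^d=\operatorname{im}\Pi\oplus\ker\Pi$. The Schur complement
$N=M_{11}-M_{12}M_{22}^{-1}M_{21}$ is positive definite, so
\[ \det(M+\Pi)=\det(I+N)\det M_{22}\ge\det M_{22}. \]
Let $(u_j)$ be an orthonormal basis of $\ker\Pi$ which diagonalizes
$M_{22}$. By the spectral theorem for $M$ and the concavity of the
logarithm,
\[ \log\det M_{22}=\sum_j\log\langle Mu_j,u_j\rangle
\ge\sum_j\langle(\log M)u_j,u_j\rangle
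=\tr\bigl((I-\Pi)\log M\bigr). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Call a continuous map $F:\R^d\to\R^d$ a {\em piecewise projection} if
$\R^d$ can be divided into finitely many convex polyhedra, on each of
which $F$ is affine and its linear part $DF$ is an orthogonal
projection. Cutting a segment $[z,z']$ along these polyhedra, we see
that $F$ is $1$-Lipschitz and {\em monotone}, that is,
$\langle F(z')-F(z),z'-z\rangle\ge0$.

For a polytope $K$, let $P(z)$ be the point of $K$ nearest to $z$, and
let $Q(z)=z-P(z)$. On the sum of a face of $K$ and its normal cone,
$P$ is the orthogonal projection onto the affine hull of that face.
Hence both $P$ and $Q$ are piecewise projections. They map $K+B$ into
$K$ and into $B$, respectively.

\begin{proposition}\label{prop-position}
Let $K\subset\R^d$ be a symmetric polytope such that
$\Vol(K+B)\le\Vol(K+TB)$ whenever $\det T=1$. Then the mean of $DQ$
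over $K+B$ is a scalar matrix.
\end{proposition}

\begin{proposition}\label{prop-volume}
Let $\Omega,L\subset\R^d$ be symmetric convex bodies and let $F$ be a
piecewise projection with $F(\Omega)\subset L$. If the mean of $DF$
over $\Omega$ is $\theta I$ with $\theta\ge1/2$, then
$v(\Omega)\le16e\,v(L)$.
\end{proposition}

We first deduce the theorem, and then return to the two propositions.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
Let $K\subset\R^{2n}$ be a symmetric polytope. Among the ellipsoids
with $v(\cE)=v(K)$ choose one minimizing $\Vol(K+\cE)$. It exists by
compactness: $K$ contains a ball, so $\Vol(K+\cE)$ tends to infinity
with the longest axis of $\cE$. We claim that
\begin{equation}\label{eq-M}
v(K+\cE)\le16e\,v(K).
\end{equation}
The claim is invariant under all invertible linear maps, so in proving
it we may assume that $\cE=B$. By Proposition~\ref{prop-position}, the
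means of $DP$ and $DQ$ over $\Omega=K+B$ are scalar matrices with sum
$I$. Thus Proposition~\ref{prop-volume} applies either to
$(F,L)=(P,K)$ or to $(F,L)=(Q,B)$. As $v(K)=v(B)$, both cases give
\eqref{eq-M}.

Return to the original coordinates. By the normal form of a
skew-symmetric matrix, there is a basis $a_1,b_1,\ldots,a_n,b_n$,
orthonormal for the inner product defined by $\cE$, such that
$\omega(a_j,b_j)=r_j^2>0$ and the planes ${\rm span}\{a_j,b_j\}$ are
mutually $\omega$-orthogonal. The map sending the vectors
$a_j/r_j,\,b_j/r_j$ to the standard basis is symplectic, and takes
$\cE$ to $\{\sum|z_j|^2/r_j^2\le1\}$ (Williamson's normal form).
Applying it to $K$ and $\cE$, we may assume that $i\cE=\cE$. Then
$iK+\cE=i(K+\cE)$, so Lemma~\ref{lem-sums}(a) and \eqref{eq-M} give
\[ v(K+iK)\le\frac{v(K+\cE)^2}{v(\cE)}\le(16e)^2\,v(K). \]
Let $r$ be the minimum of $h_{K+iK}$ on the unit sphere, attained at
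$u$. Then $rB\subset K+iK$, so $r\le(16e)^2v(K)$. Also
$r=h_K(u)+h_K(iu)$, and hence
\[ \langle x,u\rangle^2+\langle x,iu\rangle^2
\le h_K(u)^2+h_K(iu)^2<r^2\qquad(x\in K). \]
A unitary map sending $u$ to the first coordinate vector is
symplectic, and by the last inequality it sends $K$ into $Z^{2n}(r)$.
Therefore $c^Z_{lin}(K)\le\pi(16e)^4v(K)^2$. The reduction in the
introduction completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-position}}]
Put $\Omega=K+B$. Fix a symmetric matrix $H$ of trace zero, and for
small $t\in\R$ let $T=e^{tH}$ and
\[ \Phi(z)=P(z)+TQ(z)=z+(T-I)Q(z). \]
Being the identity plus a contraction, $\Phi$ is a bijection of
$\R^d$. Suppose that $\Phi(z)\in K+TB$ and $z\notin K$, and write
$Q(z)=su$ with $s>0$ and $|u|=1$. Since
$\langle P(z),u\rangle=h_K(u)$, the inequality
$\langle\Phi(z),u\rangle\le h_K(u)+|Tu|$ reads
$s\langle Tu,u\rangle\le|Tu|$. Both $\langle Tu,u\rangle$ and $|Tu|$
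equal $1+t\langle Hu,u\rangle+O(t^2)$, uniformly in $u$. So
$s\le1+Ct^2$, with $C>0$ depending only on $H$. This shows that
$K+TB\subset\Phi\bigl((1+Ct^2)\Omega\bigr)$. As $\det T=1$, we get
\begin{align*}
\Vol(\Omega)\le\Vol(K+TB)
&\le\int_{(1+Ct^2)\Omega}\det\bigl(I+(T-I)DQ\bigr)\\
&=\Vol(\Omega)+t\int_\Omega\tr(H\,DQ)+O(t^2).
\end{align*}
Since $t$ may have either sign, the last integral vanishes. The
symmetric matrix $\int_\Omega DQ$ is thus orthogonal to every
symmetric matrix of trace zero, and so it is scalar.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-volume}}]
Let $\Pi_1,\Pi_2,\ldots$ be the values of $DF$ at independent uniform
points of $\Omega$, and let $S_m=\sum_{k=1}^m4^{-k}\Pi_k$. We estimate
$\E\det S_m$ from both sides.

\smallskip
{\em Upper bound.} For $w=(w_1,\ldots,w_m)\in(\R^d)^m$ put
\begin{align*}
G_w(z)&=\sum_{k=1}^m2^{-k}F(w_k+2^{-k}z),\\
U_w&=\{z\in\Omega\,:\,w_k+2^{-k}z\in\Omega\text{ for all }k\}.
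\end{align*}
Since $L$ is convex and contains the origin, $G_w(U_w)\subset L$. The
map $G_w$ is monotone and piecewise affine, and $DG_w$ is symmetric
and positive semidefinite. If $\det DG_w(z)>0$ and $y\ne0$, then the
nondecreasing function $s\mapsto\langle G_w(z+sy),y\rangle$ has
positive derivative at $0$, so $G_w(z+y)\ne G_w(z)$. Hence $G_w$ is
injective on the set where its Jacobian is nonzero, and a change of
variables gives
\[ \int_{U_w}\det\Bigl(\sum_{k=1}^m4^{-k}DF(w_k+2^{-k}z)\Bigr)\,dz
\le\Vol(L). \]
The set $U_w$ is empty unless $w_k\in(1+2^{-k})\Omega$ for every $k$.
Integrate over these $w$, and on the left substitute
$z_k=w_k+2^{-k}z$. The variables $(z,z_1,\ldots,z_m)$ then range over
all of $\Omega^{m+1}$, so
\[ \Vol(\Omega)^{m+1}\,\E\det S_m
\le\Vol(L)\,\Vol(\Omega)^m\prod_{k=1}^m(1+2^{-k})^d. \]
As $\prod_k(1+2^{-k})\le e$, we obtain
\begin{equation}\label{eq-upper}
\E\det S_m\le e^d\,\frac{\Vol(L)}{\Vol(\Omega)}.
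\end{equation}

\smallskip
{\em Lower bound.} Let $M_m=S_m+4^{-m}I$ and $\ell_m=\E\log\det M_m$.
Then $4^{-m}I\le M_m\le I$, so $\ell_m$ is finite and nonpositive, and
$\ell_0=0$. For $m\ge1$ we have $4M_m=\Pi_1+M'$, where $M'$ is
independent of $\Pi_1$ and distributed as $M_{m-1}$. Since
$\E\,\Pi_1=\theta I$, Lemma~\ref{lem-det} gives
\[ \ell_m+d\log4\ \ge\ \E\tr\bigl((I-\Pi_1)\log M'\bigr)
=(1-\theta)\,\ell_{m-1}\ \ge\ \tfrac12\,\ell_{m-1}. \]
By induction $\ell_m\ge-2d\log4$, and by Jensen's inequality
\begin{equation}\label{eq-lower}
\E\det(S_m+4^{-m}I)\ge16^{-d}.
\end{equation}

Since $0\le S_m\le M_m\le I$, the left hand sides of \eqref{eq-upper}
and \eqref{eq-lower} differ by at most $d\,4^{-m}$. Letting
$m\to\infty$ yields $\Vol(\Omega)\le(16e)^d\Vol(L)$.
\end{proof}

\section{A shortcut for the logarithmic bound}\label{sec-log}

If one is content with Theorem~\ref{thm-log}, the following argument
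can replace Section~\ref{sec-proof}. Its first half is Kuperberg's
iteration~\cite{K1}, with ordinary sums and intersections in place of
his $\ell_2$-versions; this simplification costs one power of the
logarithm. Its second half follows Gluskin and Ostrover~\cite{GO} (see
also Berezovik and Karasev~\cite{BK}). We use John's theorem~\cite{J}:
every symmetric convex body in $\R^d$ has a linear image which
contains $B$ and is contained in $\sqrt d\,B$.

\begin{proof}[{\bf Direct proof of Theorem~\ref{thm-log}}]
Let $d=2n$. For symmetric $K$ the product $p(K)=v(K)v(K^\circ)$ is a
linear invariant. For $r\ge1$ let $\mu(r)$ be its infimum over the
symmetric bodies with $r^{-1}B\subset K\subset rB$. Clearly
$\mu(r)\ge r^{-2}$. For such a body, $K_1=K\cap K^\circ$ satisfies
$r^{-1}B\subset K_1\subset B$, and
$K_1^\circ={\rm conv}(K\cup K^\circ)\subset K+K^\circ$. By
Lemma~\ref{lem-sums}(b), $4p(K)\ge p(K_1)=p(\sqrt r\,K_1)$. Thus
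$4\mu(r)\ge\mu(\sqrt r)$. Choose the integer $k\ge0$ with
$\log_2d\le2^k<2\log_2d$. By John's theorem, every symmetric $K$
satisfies
\[ p(K)\ge\mu(d)\ge4^{-k}\mu\bigl(d^{2^{-k}}\bigr)\ge4^{-k-1}
\ge\frac1{16\log_2^2d}. \]

Let $\lambda=\omega(a,b)$ be the maximum of $\omega$ on
$K^\circ\times K^\circ$. Then $iK^\circ\subset\lambda K$, so
$p(K)\le\lambda\,v(K)^2$. Extend $a/\sqrt\lambda,\,b/\sqrt\lambda$ to
a symplectic basis. The matrix $S$ with these vectors as rows is
symplectic, and on $SK$ the first two real coordinates are at most
$\lambda^{-1/2}$ in absolute value. Hence
\[ c^Z_{lin}(K)\le\frac{2\pi}\lambda\le\frac{2\pi\,v(K)^2}{p(K)}
\le32\pi\log_2^2(2n)\,v(K)^2. \]
The general case follows with an extra factor of $16$.
\end{proof}

\end{document}
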